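\documentclass[12pt]{article}
\usepackage{fullpage,amsmath,amsthm,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\Sone}{\ensuremath{\mathsf{S^1_2}}}
\newcommand{\Tone}{\ensuremath{\mathsf{T^1_2}}}
\newcommand{\dWPHP}{\ensuremath{\mathsf{dWPHP(PV)}}}
\newcommand{\PIT}{\ensuremath{\mathsf{PIT}}}
\newcommand{\NP}{\ensuremath{\mathsf{NP}}}
\newcommand{\FPNP}{\ensuremath{\mathsf{FP^{NP}}}}
\newcommand{\Ppoly}{\ensuremath{\mathsf{P/poly}}}
\newcommand{\HS}{\ensuremath{\mathsf{HS}}}
\newcommand{\Test}{\ensuremath{\mathsf{Test}}}
\newcommand{\Log}{\mathrm{Log}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\Z}{\mathbb{Z}}

\title{\bf Diagonal Proof of the Existence of Hitting Sets\\ and the Strength of Identity Testing}
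\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Small hitting sets for algebraic circuits are known to exist by counting. Atserias and Tzameret showed that for succinctly described classes of circuits the counting is unavoidable: the existence of hitting sets is equivalent to the dual weak pigeonhole principle. We study the class of \emph{all} integer circuits of size and degree at most $s$, and we replace counting by diagonalisation.

First, Buss' theory \Tone, with no pigeonhole axiom, proves that this class has hitting sets of size $s^{O(\log s)}$. Second, we determine the strength of the polynomial bound. Over \Tone, hitting sets of polynomial size exist if and only if polynomial identity testing (\PIT) has polynomial-size circuits. Much less suffices: any nondeterministic white-box test that, for some constant $k$, improves on the $D^k$ cost of testing $k$-variate circuits of degree $D$ by a fixed power of $D$.

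It follows that white-box derandomisation implies black-box derandomisation with an \NP-oracle. In particular, if $\PIT\in\NP$, then hitting sets of polynomial size can be constructed in \FPNP. Whether they can be so constructed unconditionally is left open.
\end{abstract}

\section{Introduction}

We study what is needed to prove that algebraic circuits have small hitting sets. Let $\C(s)$ be the class of circuits over the integers whose size in bits and syntactic degree are at most $s$. A \emph{hitting set} for $\C(s)$ is a set of integer points that contains a non-root of every non-zero member of $\C(s)$.

\begin{theorem}[Small Hitting Sets; cf.~\cite{HS80}]\label{thm:classic}
The class $\C(s)$ has a hitting set that can be written with $s^{O(1)}$ bits.
\end{theorem}

The usual proof takes random points and applies a union bound. Atserias and Tzameret \cite{AT24} carried it out in $\Sone+\dWPHP$, the theory of polynomial-time reasoning with the dual weak pigeonhole principle. They also proved a converse: the existence of hitting sets for all definable classes implies \dWPHP, and finding such sets is complete for range avoidance. Their converse depends on \emph{sparse} classes, whose members have descriptions much shorter than their size. It does not apply to $\C(s)$, the class that matters for identity testing.

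\medskip
\noindent\textit{Organisation of the introduction.}
Section~\ref{sec:back} reviews the background and the closest earlier work. Section~\ref{sec:idea} gives the diagonal argument outside any formal theory. Section~\ref{sec:apps} states the results.

\subsection{Proofs that Do Not Count}\label{sec:back}

The theory \Tone\ has induction for \NP-predicates. It corresponds to polynomial time with an \NP-oracle, and it is not known to prove \dWPHP. Such a proof would put the Range Avoidance Problem in \FPNP, and so give exponential Boolean circuit lower bounds for $\mathsf{E^{NP}}$ \cite{Kor21}. It is therefore a natural base theory in which to ask whether a theorem needs the probabilistic method.

\medskip
\noindent\textbf{Hardness and hitting sets.}
Kabanets and Impagliazzo \cite{KI04} built hitting sets from hard polynomials, using the designs of \cite{NW94}. Exponential hardness gives them quasi-polynomial size. Guo, Kumar, Saptharishi and Solomon \cite{GKSS} reached polynomial size from hard polynomials in a constant number of variables. The bootstrapping theorems of \cite{AGS19,KST19,GKSS} turn slightly non-trivial \emph{hitting sets} into very small ones. Their hypothesis is already black-box. For white-box tests, Jansen and Santhanam \cite{JS12} proved an equivalence with lower bounds at the level of subexponential time, infinitely often and with advice.

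\medskip
\noindent\textbf{Recent lower bounds.}
The explicit lower bounds announced by Anthropic and OpenAI in November 2026 reach $n^{\Omega(\log n/(\log\log n)^2)}$; see \cite{Raz26} for an account. Through \cite{KI04} they give deterministic hitting sets of subexponential size, far above quasi-polynomial. We do not use them.

Closer to us is work based on Williams' algorithmic method \cite{Wil13,Wil18}. Chukhin, Gajulapalli, Golovnev and Mihajlin \cite{CGGM26} test set-multilinear integer circuits faster than brute force by summing squares. They deduce that either $\mathsf{NE}$ needs near-maximal Boolean circuits or constant-free $\mathsf{VP}$ and $\mathsf{VNP}$ differ. Sheshadri \cite{She26} obtains exponential lower bounds for syntactically multilinear integer circuits, with coefficient tables in $\mathsf{E^{NP}}$. Our Lemma~\ref{lem:hardtable} is a lower bound of this kind, and what we claim as new there is its provability.

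\subsection{The Diagonal Proof}\label{sec:idea}

A first attempt is greedy: ask the \NP-oracle for a non-zero circuit that vanishes on the current points, and add one of its non-roots. Nothing guarantees that a round eliminates more than one circuit. A second attempt is by coding: when a candidate fails to hit, the string from which it was built has a short code. This leaves us looking for a string without a short code, which is the pigeonhole principle again.

\medskip
\noindent\textit{Our approach.}
The codes that arise from a failed hitting set are algebraic. We use this to \emph{check} a coded computation in less time than it takes to decode it. A coding scheme with this property cannot cover all strings, for a reason that involves no counting. The argument is a finite form of the hierarchy theorem of Fortnow and Santhanam \cite{FS16}, as used by Chen, Lyu and Williams \cite{CLW20}.

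\begin{center}
\fbox{\begin{minipage}{0.92\textwidth}
\textbf{The diagonal argument.}
Suppose that every accepting computation of length $N$ has a $g$-bit certificate that can be checked in time much less than $N$. For $t=0,\dots,2^g$, define a statement $A(t)$. The statement $A(0)$ is true, and $A(t+1)$ says:
\begin{quote}
\emph{$A(t)$ has a certificate, and the string $t$ is not a certificate for $A(2^g)$.}
\end{quote}
Verifying $A(t+1)$ takes two checks, so it is a computation of length at most $N$. Hence $A(t)$ is true exactly when it has a certificate. By induction, $A(t)$ holds if and only if no string below $t$ certifies $A(2^g)$. So $A(2^g)$ has a certificate if and only if it has none.
\end{minipage}}
\end{center}

The only principle used is induction on $t$ for the \NP-predicate $A(t)$.

\subsection{Applications}\label{sec:apps}

\subsubsection{Hitting Sets in the Theory}

A failed Kabanets--Impagliazzo generator gives a code that can be checked unconditionally.

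\begin{theorem}[Hitting Sets Exist in \Tone; informal, see Theorem~\ref{thm:qp}]\label{thm:A}
The theory \Tone\ proves that $\C(s)$ has a hitting set of size $s^{O(\log s)}$.
\end{theorem}

\subsubsection{Reverse Mathematics of Identity Testing}

A failed generator of \cite{GKSS} gives a code that can be checked with any non-trivial identity test. This identifies the strength of Theorem~\ref{thm:classic}.

\begin{theorem}[Hitting Sets and Identity Tests; informal, see Theorem~\ref{thm:equiv}]\label{thm:B}
There is a constant $k_0$ such that the following are equivalent over \Tone.
\begin{enumerate}\itemsep=0pt
\item The classes $\C(s)$ have hitting sets of polynomial size.
\item \PIT\ is in \Ppoly.
\item For some constant $k\ge 2k_0$, the $k$-variate circuits of degree $D$ and size $D^{k_0}$ can be tested by nondeterministic Boolean circuits of size $D^{k-k_0}$.
\end{enumerate}
\end{theorem}

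The implication from 1 to 2 is the one used in \cite{AT24}. The implication from 3 to 1 is a bootstrapping theorem whose hypothesis is white-box and nondeterministic.

\subsubsection{Consequences for Computational Complexity}

\begin{theorem}[White-Box to Black-Box; informal, see Corollary~\ref{cor:alg}]
If $\PIT\in\NP$, then hitting sets of polynomial size for $\C(s)$ can be constructed in \FPNP, for every $s$.
\end{theorem}

It was shown in \cite{KI04,CGGM26} that $\PIT\in\NP$ implies certain disjunctions, each with $\mathsf{VP}\ne\mathsf{VNP}$ as one alternative. The announced separation makes those disjunctions true outright. The conclusion above has no such alternative, and it is not known unconditionally. A related result in the Boolean setting is the lower bound of Ren and Williams for exponential time with Merlin--Arthur queries \cite{RW26}.

\medskip
\noindent\textbf{What is not proved.}
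We do not prove Theorem~\ref{thm:classic} itself in \Tone. Theorem~\ref{thm:A} falls short of it by a logarithmic factor in the exponent, and Theorem~\ref{thm:B} says what closing the gap amounts to. We also do not classify the search problem of \cite{AT24} with its near-optimal bound on the number of points. All results concern integer circuits whose constants count towards the size.

\section{Preliminaries}

\subsection{Theories of Bounded Arithmetic}

We use Buss' theories $\Sone\subseteq\Tone\subseteq\mathsf{S^2_2}$ \cite{Bus86}, with symbols for all polynomial-time functions. For $\Sigma^b_1$-formulas, \Sone\ has induction on lengths and \Tone\ has ordinary induction. We write $n\in\Log$ when $n$ is the length of some number. We need two facts from \cite{Bus86}.
\begin{itemize}\itemsep=0pt
\item \emph{Collection.} In \Sone, witnesses for $n\in\Log$ many $\Sigma^b_1$-statements can be gathered into one sequence.
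\item \emph{Witnessing.} If $\mathsf{S^2_2}$ proves $\forall x\exists y\,\varphi(x,y)$ with $\varphi\in\Sigma^b_2$, then a function in \FPNP\ finds such a $y$.
\end{itemize}

Apart from collection, the proofs marked ``In \Sone'' build written-out objects by polynomial-time procedures, and use induction only on lengths, for statements that can be checked in polynomial time. The induction of \Tone\ enters only through Lemma~\ref{lem:diag}.

Boolean circuits have \textsc{nand} gates, and their size counts all nodes. The theory \Sone\ proves the correctness of the usual circuits for integer arithmetic and for any fixed polynomial-time function.

\subsection{Polynomials and Algebraic Circuits}

Algebraic circuits are as in \cite{AT24}. Gates have fan-in two and constants are integers in binary. The size is the length of the description, and the syntactic degree gives degree $1$ to every leaf. The \emph{variable degree} is defined in the same way, but gives degree $0$ to constants. The class $\C(s)$ consists of the circuits in $x_1,\dots,x_s$ with size and syntactic degree at most $s$, in which every gate feeds into the output. Up to these conventions, $\C(sd)$ contains the class $\mathrm{Ckt}(n,d,s)$ of \cite{AT24}. We write $C\equiv0$ for $\forall a\in\Z^s\ C(a)=0$. The partial derivatives $\partial_iv$ of a gate $v$ are defined by the sum and product rules.

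An \emph{explicit polynomial} is a list of coefficients. If $(D+1)^\ell\in\Log$, then \Sone\ can compute with explicit polynomials of degree $D$ in $\ell$ variables. It proves the ring laws, that substitution respects sums and products, and that a product of non-zero polynomials is non-zero. The \emph{norm} of a polynomial is the sum of the absolute values of its coefficients.

\begin{lemma}[In \Sone]\label{lem:basic}\
\begin{enumerate}\itemsep=0pt
\item If $C\in\C(s)$ is evaluated at polynomials of norm at most $2^L$, then every gate has norm at most $2^{s(L+2s)}$.
\item A non-zero explicit polynomial of individual degree at most $D$ has a non-root in $\{0,\dots,D\}^\ell$.
\item If $C\in\C(s)$ and $C\not\equiv0$, then $C$ has a non-root in $\{0,\dots,s\}^s$.
\end{enumerate}
\end{lemma}

\begin{proof}
By induction, the $i$-th gate, of syntactic degree $\delta$, has norm at most $2^{\delta(L+s+i)}$. This gives 1. By \cite[Section~3]{AT24}, \Sone\ extracts the coefficients of a univariate circuit and proves that a non-zero polynomial of degree $D$ has at most $D$ roots in $\{0,\dots,D\}$. For 2, apply this to fix one variable at a time. For 3, start from any non-root and replace one coordinate at a time.
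\end{proof}

\noindent\textbf{Constants.}
The standard constants $b$ and $k$ are fixed below, and the other parameters are assumed to exceed standard thresholds that depend on them. The exponents hidden in $s^{O(1)}$, $\sigma^{O(1)}$, $q^{O(1)}$ and $2^{O(d)}$ are \emph{absolute}: they do not depend on $b$ or $k$.

\section{The Diagonal Argument in the Theory}

\subsection{The Diagonal Lemma}

In the next lemma, $V$ checks certificates, and $\kappa$ will be a code for the program being checked.

\begin{lemma}[Diagonal Lemma in \Tone]\label{lem:diag}
Let $V(\kappa,u,\pi)$ be a Boolean circuit with inputs $\kappa,\pi\in\{0,1\}^g$ and $u\in\{0,1\}^{2g+1}$. There is a Boolean circuit $\Phi(u,w)$ of size $O(|V|)$, with $w\in\{0,1\}^g$, such that no $\kappa$ satisfies both of the following.
\begin{itemize}\itemsep=0pt
\item[\textup{(S)}] For all $u$ and $\pi$, if $V(\kappa,u,\pi)=1$ then $\Phi(u,w)=1$ for some $w$.
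\item[\textup{(C)}] For all $u$ and $w$, if $\Phi(u,w)=1$ then $V(\kappa,u,\pi)=1$ for some $\pi$.
\end{itemize}
\end{lemma}

\begin{proof}
Read $u$ as a pair $(\kappa,t)$, where $t$ has $g+1$ bits. Let $\Phi((\kappa,t),w)$ accept if $t=0$, or if $1\le t\le2^g$ and
\[
V(\kappa,(\kappa,t-1),w)=1\qquad\text{and}\qquad V(\kappa,(\kappa,2^g),t-1)=0 .
\]
This takes two copies of $V$ and $O(g)$ further gates. Suppose that $\kappa$ satisfies (S) and (C), and let $A(t)$ be the $\Sigma^b_1$-formula $\exists w\ \Phi((\kappa,t),w)=1$.

Assume first that $V(\kappa,(\kappa,2^g),\pi)=1$ for some $\pi<2^g$. By (S), $A(2^g)$ holds, and $A(t)$ implies $A(t-1)$ for $t\ge1$. Induction on $i$ for $A(2^g-i)$ gives $A(\pi+1)$. This implies $V(\kappa,(\kappa,2^g),\pi)=0$, a contradiction.

So there is no such $\pi$. Then, by (C), $A(t)$ implies $A(t+1)$ for $t<2^g$. Since $A(0)$ holds, induction gives $A(2^g)$. Now (C) provides such a $\pi$, which is again a contradiction.
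\end{proof}

\subsection{Computations as Equations on Tables}

Let $N=2^m\in\Log$. A \emph{table} is a rational-valued function on $\{0,1\}^m$, whose elements we also read as numbers. Put $\mu_j=2^{|m-j|}$ for $1\le j<2m$, where $|m-j|$ is the absolute value. For a string $u$, the system $E(u)$ concerns \emph{program tables} $S_0,\dots,S_{2m-1}$ and \emph{witness tables} $W_0,\dots,W_{2m-1}$. It consists of the following $2m+2$ \emph{equations}, required at every $x$:
\begin{align}
W_0(x)^2-W_0(x)&=0,\label{e1}\\
S_0(x)\bigl(W_0(x)-1+W_0(x\oplus1)\,W_0(x\oplus2)\bigr)&=0,\label{e2}\\
W_j(x)-W_{j-1}(x)-S_j(x)\bigl(W_{j-1}(x\oplus\mu_j)-W_{j-1}(x)\bigr)&=0\quad(1\le j<2m),\label{e3}\\
W_{2m-1}(x)-W_0(x)&=0,\label{e4}
\end{align}
together with the \emph{point conditions} $W_0(0)=1$ and $W_0(4i)=u_i$ for each bit $u_i$ of $u$, $i\ge1$. Each equation has at most four monomials, of degree at most three, and every shift flips a single bit.

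\begin{lemma}[In \Sone]\label{lem:tables}
For every Boolean circuit $\Phi(u,w)$ of size at most $N/4$ there are $0/1$ program tables with the following properties, for every $u$. If $\Phi(u,w)=1$ for some $w$, then $E(u)$ has a solution in $0/1$ witness tables. If $E(u)$ has a solution in rational witness tables, then $\Phi(u,w)=1$ for some $w$.
\end{lemma}

\begin{proof}
Number the nodes so that the output is node $0$ and $u_i$ is node $i$. Position $4i$ is to hold the value of node $i$. If node $i$ is a gate, positions $4i+1$ and $4i+2$ are to hold the values of its operands. Let $S_0$ be the indicator of the positions $4i$ of gates.

Let $\rho$ be a permutation with one cycle for each node, running through the positions that are to hold its value, and fixing all other positions. By Lemma~\ref{lem:benes}, $\rho=\rho_1\circ\dots\circ\rho_{2m-1}$ with $\rho_j(x)\in\{x,x\oplus\mu_j\}$. Let $S_j$ be the indicator of the points moved by $\rho_j$.

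Then \eqref{e3} says that $W_j=W_{j-1}\circ\rho_j$, so \eqref{e4} says that $W_0$ is constant on the cycles of $\rho$. Equation \eqref{e1} says that $W_0$ is Boolean, and \eqref{e2} says that every gate computes \textsc{nand}. Thus solutions are records of accepting computations on $u$, and every accepting computation has such a record.
\end{proof}

\section{When a Generator Fails}

Both of our hitting sets are images of a grid under a polynomial map. We first extract from a failure an equation with a simple root, as in \cite{KI04,GKSS}.

\begin{lemma}[Simple Root Lemma in \Sone]\label{lem:root}
Let $G=(G_1,\dots,G_s)$ be explicit integer polynomials in $\ell$ variables of degree at most $\Delta$, where $\Delta\ge1$ and $(s\Delta+1)^{\ell+1}\in\Log$. Suppose that $G(\{0,\dots,s\Delta\}^\ell)$ is not a hitting set for $\C(s)$. Then there are $j\le s$ and a circuit $\Gamma(x_1,\dots,x_j)\in\C(s^{O(1)})$, of syntactic degree at most $s$, such that
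\[
\Gamma(G_1,\dots,G_j)=0\qquad\text{and}\qquad \psi:=(\partial_j\Gamma)(G_1,\dots,G_j)\ne0
\]
as explicit polynomials.
\end{lemma}

\begin{proof}
Let $C\not\equiv0$ vanish on the set. By Lemma~\ref{lem:basic}, $C(G)=0$, and $C$ has a non-root $a\in\{0,\dots,s\}^s$. Take the least $j$ with $C(G_1,\dots,G_j,a_{j+1},\dots,a_s)=0$, so that $j\ge1$. Write
\[
C(G_1,\dots,G_{j-1},G_j+\tau,a_{j+1},\dots,a_s)=\sum_iQ_i\,\tau^i .
\]
Then $Q_0=0$. The sum is non-zero, since it is non-zero at $\tau=a_j-G_j$. Let $r\ge1$ be least with $Q_r\ne0$.

Split each gate $v$ of $C(x_1,\dots,x_j+\tau,a_{j+1},\dots,a_s)$ into gates $v_0,\dots,v_s$ that compute its coefficients in $\tau$. This does not raise the syntactic degree. Let $\Gamma$ compute the coefficient of $\tau^{r-1}$ in the output. By induction on the gates, $\partial_jv_i=(i+1)v_{i+1}$ when evaluated at $G$. Hence $\Gamma(G)=Q_{r-1}=0$ and $\psi=rQ_r\ne0$.
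\end{proof}

We use two gradings. In the grading \emph{by degree}, $[f]_\gamma$ is the homogeneous component of $f$ of degree $\gamma$. In the grading \emph{by type}, the variables are divided into blocks $1,\dots,d$, and $\gamma$ is a set of blocks. Then $[f]_\gamma$ is the sum of the terms of $f$ that have degree one in each block of $\gamma$ and degree zero in the others. Types are added by disjoint union. In both gradings, $[ff']_\gamma=\sum_{\gamma'+\gamma''=\gamma}[f]_{\gamma'}[f']_{\gamma''}$.

\begin{lemma}[Chain Rule in \Sone]\label{lem:chain}
Evaluate $\Gamma\in\C(\sigma)$ at explicit integer polynomials $f_1,\dots,f_j$ of norm at most $2^\sigma$. Let $f_v$ be the value of gate $v$, and let $o=(f_1(0),\dots,f_j(0))$. For every non-zero grade $\gamma$,
\[
[f_v]_\gamma-\sum_i(\partial_iv)(o)\,[f_i]_\gamma
\]
is an integer combination of products $[f_u]_{\gamma'}[f_w]_{\gamma''}$, where $u,w$ are gates and $\gamma',\gamma''$ are non-zero grades with sum $\gamma$. All coefficients have $\sigma^{O(1)}$ bits.
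\end{lemma}

\begin{proof}
Use induction on the gates. Leaves and sums are immediate. For $v=u\times w$,
\[
[f_v]_\gamma=f_u(0)[f_w]_\gamma+f_w(0)[f_u]_\gamma+\sum_{\gamma',\gamma''\ne0}[f_u]_{\gamma'}[f_w]_{\gamma''},
\]
and the first two terms reproduce the product rule. By Lemma~\ref{lem:basic}, each gate adds $O(\sigma^2)$ bits to the coefficients.
\end{proof}

\begin{definition}
A \emph{quadratic system} is a list of explicit polynomials, its \emph{members}, each of a single non-zero grade. Every member of degree at least two comes with an expression as a linear combination of products of two members whose grades add up to its own. The system has \emph{size} at most $\sigma$ if it has at most $\sigma$ members and, for one positive integer $\xi$ of at most $\sigma$ bits, every coefficient of a member or of an expression has the form $p/\xi^i$, where $i\le\sigma$ and the integer $p$ has at most $\sigma$ bits.
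\end{definition}

\section{Hitting Sets of Quasi-Polynomial Size in the Theory}

Fix a standard $b$ and put $n=2^b$. Let $d\ge512$ be even with $2^d\in\Log$, and put $m=bd$ and $N=2^m=n^d$. We read $x\in\{0,1\}^m$ as $d$ blocks $x_1,\dots,x_d$ of $b$ bits. A \emph{table of type} $\gamma\subseteq[d]$ is a function $f$ of $(x_i)_{i\in\gamma}$. We identify it with the polynomial $\sum_xf(x)\prod_{i\in\gamma}y_{i,x_i}$, graded by type.

\begin{definition}
A \emph{fine product} is a product of $2^{16}$ integer tables whose types partition $[d]$ and have at most $d/512$ elements each. Empty types are allowed. A table $T$ is \emph{$R$-split} if $cT$ is a sum of at most $R$ fine products for some integer $c\ge1$, where $c$ and all entries of the factors have at most $R$ bits.
\end{definition}

\subsection{Splitting a Quadratic System}

The following is the usual depth reduction \cite{VSBR83}, with attention to bit-complexity.

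\begin{lemma}[In \Sone]\label{lem:split}
Every member of type $[d]$ of a quadratic system of size $\sigma\ge d$ is $\sigma^{O(1)}$-split.
\end{lemma}

\begin{proof}
Let $f$ be a member of degree $e\ge2$. We first write $f$ as a sum of at most $\sigma$ products of two factors of degree at most $2e/3$. The factors will be members of a system of size $\sigma^{O(1)}$ with the same $\xi$.

Write the expression of each member $h$ as $\sum c(h;h',h'')\,h'h''$ with $\deg h'\ge\deg h''$. Call $h$ \emph{large} if its degree exceeds $2e/3$, and \emph{middle} if its degree lies in $(e/3,2e/3]$. When $h$ is large, each $h'$ is large or middle. Consider $f$ and the large or middle members whose types are properly contained in that of $f$. Define their cofactors, in order of decreasing degree, by
\[
f^*=1,\qquad (h')^*=\sum_{h\text{ large}}\ \sum_{h''}c(h;h',h'')\,h^*\,h''.
\]
Start from $f=f^*f$ and expand the large members in order of decreasing degree. At each stage, $f$ is the sum of $h^*h$ over the members not yet expanded whose cofactors have been completed, plus the partial contributions to the remaining ones. At the end,
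\[
f=\sum_{h\text{ middle}}h^*h ,
\]
and each $h^*$ has the type complementary to that of $h$, hence degree less than $2e/3$.

Add the cofactors other than $f^*$ to the system. In their defining sums, the terms with $h\ne f$ are products of two members. The terms with $h=f$ are multiples of a member $h''$, which we replace by its own expression if its degree is at least two. The recursion has depth at most $d$, so the new system has size $\sigma^{O(1)}$.

Apply this step to the given member, then to all factors of degree at least two, for $16$ rounds in all. We obtain $\sigma^{O(1)}$ products of at most $2^{16}$ factors. Their degrees are at most $\max\{1,(2/3)^{16}d\}\le d/512$. Multiplying by a power of $\xi$ clears all denominators.
\end{proof}

\subsection{A Table that Does Not Split}

Equations on split tables can be checked by summing squares, as in \cite{Wil18,CGGM26}. The separation of two sets of blocks in Claim~\ref{cl:sum} follows the idea of \cite{BRS93}.

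\begin{lemma}[In \Tone]\label{lem:hardtable}
Let $c_1\ge16$ and $b\ge2^{13}c_1$ be standard, and let $R=2^{c_1d}$. For every sufficiently large even $d$ with $2^d\in\Log$, some $0/1$ table is not $R$-split.
\end{lemma}

\begin{proof}
We begin with the fast summation.

\begin{claim}\label{cl:sum}
Fix the partitions of at most six fine products. The sum over all $x$ of their pointwise product can be computed from their entries by a fixed sequence of $O(N^{255/256})$ additions and multiplications.
\end{claim}

\begin{proof}[Proof of Claim~\ref{cl:sum}]
Start with two complementary halves $A,B$ of $[d]$, and treat the partitions in turn. Divide the parts of the current partition into two groups, each containing at least $|A|/2-d/512$ elements of $A$. To do so, add parts to the first group until it has half of $A$. One group contains at least half of $B$. Intersect $B$ with that group and $A$ with the other.

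After six rounds, $|A|,|B|\ge d/128-d/256=d/256$, and no part of any partition meets both $A$ and $B$. For each setting of the blocks outside $A\cup B$, the remaining sum therefore factors into a sum over $A$ and a sum over $B$. The total cost is $O(n^{d-|A|}+n^{d-|B|})$.
\end{proof}

Suppose that every $0/1$ table is $R$-split. There are at most $2^{16d}\le R$ ordered partitions. A \emph{code} consists of a denominator $c$ and, for each admissible partition, the entries of $R$ fine products with that partition. It has $O(R^3N^{1/512})$ bits. It describes a table that is a sum of at most $R^2$ fine products divided by $c$. Let $g$ be the length of $2m$ codes.

The circuit $V(\kappa,u,\pi)$ reads $\kappa$ as codes for the program tables and $\pi$ as codes for the witness tables. It accepts if all denominators are positive and these tables satisfy $E(u)$.

To check an equation with left side $F(x)$, the circuit tests whether $\sum_xF(x)^2=0$. The square has at most $16$ monomials, of degree at most six. A bit flip turns a fine product into one with the same partition. So each monomial expands into at most $R^{12}$ sums of the kind in Claim~\ref{cl:sum}, with partitions known in advance. All numbers have $O(R)$ bits, also after cross-multiplying by the denominators, so each operation takes $O(R^2)$ gates. Each of the $2g+2$ point conditions takes $O(R^4)$ gates. Since $R\le N^{1/8192}$,
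\[
|V|=O(mR^{14}N^{255/256})=O(mN^{511/512}).
\]
The correctness of $V$ is provable in \Sone. Indeed $N\in\Log$, so the tables can be written out, and the proof uses only distributivity and the non-negativity of squares.

Let $\Phi$ be given by Lemma~\ref{lem:diag}. For large $d$ its size is at most $N/4$. Let $\kappa$ collect codes for its program tables from Lemma~\ref{lem:tables}. That lemma gives (S). It also gives (C), because the $0/1$ witness tables have codes. This contradicts Lemma~\ref{lem:diag}.
\end{proof}

\subsection{Hitting Sets Exist}

\begin{theorem}[Hitting Sets Exist in \Tone]\label{thm:qp}
There is a standard $c$ such that \Tone\ proves the following. If $s\ge2$ and $s^{c\lceil\log s\rceil}\in\Log$, then $\C(s)$ has a hitting set that can be written with $s^{c\lceil\log s\rceil}$ bits.
\end{theorem}

\begin{proof}
The classes $\C(s)$ increase with $s$, so we may assume that $s$ is large. Let $c_1\ge16$ be an absolute constant determined at the end, and put $b=2^{13}c_1$. Let $d$ be the least even number with $2^d\ge s$. Let $h$ be the table of Lemma~\ref{lem:hardtable}, read as a polynomial in $\nu=nd$ variables.

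\smallskip\noindent\textit{The generator.}
Put $Q=2^{n+1}$. A word in $[Q]^\nu$ agrees in $d$ or more positions with at most $2^\nu Q^{\nu-d}=2^{-d}Q^\nu$ words. So a greedy search finds words $w_1,\dots,w_s$ that pairwise agree in fewer than $d$ positions. The search is over an explicit list, as $Q^\nu\in\Log$. Take $\ell=Q\nu$ variables $z_{p,a}$, for $p\in[\nu]$ and $a\in[Q]$, and set
\[
G_i=h(z_{1,w_i(1)},\dots,z_{\nu,w_i(\nu)}),\qquad H=G(\{0,\dots,sd\}^\ell).
\]
Since $\ell=O(\log s)$, the set $H$ has the required size, and Lemma~\ref{lem:root} applies, for a suitable $c$.

\smallskip\noindent\textit{The quadratic system.}
Suppose that $H$ is not a hitting set, and take $j,\Gamma,\psi$ from Lemma~\ref{lem:root}. Choose $z^\circ\in\{0,\dots,sd\}^\ell$ with $\xi:=\psi(z^\circ)\ne0$. Substitute $z=z^\circ+y$, where $y$ is zero outside the $\nu$ variables read by $G_j$, and name those as the variables of $h$. Each $G_i$ becomes a polynomial $f_i(y)$. The polynomial $f_j$ is a translate of $h$, so $[f_j]_{[d]}=h$. For $i<j$, the polynomial $f_i$ depends on fewer than $d$ variables.

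Take as members the components, of non-empty type, of $f_1,\dots,f_j$ and of all gates of $\Gamma(f_1,\dots,f_j)$. For each $i<j$, add the monomials in the variables of $f_i$ that have a non-empty type.

Let $|\gamma|\ge2$. Each of these monomials of type $\gamma$ is a product of two members. Hence $[f_i]_\gamma$ is an integer combination of such products for $i<j$. The output gate has value $0$, and its derivative in $x_j$ at $y=0$ is $\xi$. By Lemma~\ref{lem:chain}, $\xi[f_j]_\gamma$ is therefore an integer combination of products of two members. By the same lemma, so is $\xi[f_v]_\gamma$ for every gate $v$. Thus the members form a quadratic system, with denominator $|\xi|$.

\smallskip\noindent\textit{Its size.}
There are $s^{O(1)}2^d=2^{O(d)}$ members. Each $f_i$ has norm at most $N(sd+1)^d$, which is $2^{O(d^2)}$ once $d\ge b$. By Lemmas~\ref{lem:basic} and~\ref{lem:chain}, all numbers involved have $2^{O(d)}$ bits. So the system has size $2^{O(d)}$, with an absolute constant in the exponent. By Lemma~\ref{lem:split}, $h$ is $2^{c_1d}$-split for an absolute constant $c_1$. With this $c_1$ we have contradicted the choice of $h$.
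\end{proof}

\section{Identity Testing and Hitting Sets of Polynomial Size}

\subsection{The Three Principles}

Let $k_0$ be an absolute constant, fixed in Lemma~\ref{lem:hardpoly}. For standard $c$, $a$ and $k\ge2k_0$, consider the following sentences, where $s,D\ge2$ range over $\Log$.
\begin{description}\itemsep=2pt
\item[$\HS_c$:] Every $\C(s)$ has a hitting set that can be written with $s^c$ bits.
\item[$\PIT_a$:] For every $s$, some Boolean circuit of size $s^a$ accepts $C\in\C(s)$ exactly when $C\equiv0$.
\item[$\Test_k$:] For every $D$, there is a \emph{$(k,D)$-test}. This is a Boolean circuit $K$ of size at most $D^{k-k_0}$ such that, for every $k$-variate $C\in\C(D^{k_0})$ of variable degree at most $D$, we have $C\equiv0$ if and only if $K(C,p)=1$ for some $p$.
\end{description}

\begin{theorem}[Reverse Mathematics of Identity Testing]\label{thm:equiv}
Over \Tone, each $\HS_c$ implies some $\PIT_a$, each $\PIT_a$ implies some $\Test_k$, and each $\Test_k$ implies some $\HS_c$.
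\end{theorem}

For the first implication, evaluate the circuit on the hitting set. For the second, take $k=(a+1)k_0$. The rest of this section proves the third.

Fix $k$. Let $q\in\Log$ be a large power of two, and put $\Delta=6kq$ and $D=4\Delta$. A $k$-variate rational polynomial is \emph{small} if its degree is at most $\Delta$ and it can be written over a common denominator using integers of at most $q^3$ bits. An \emph{$L$-code} is a pair $(C,r)$, where $C\in\C(L)$ is a $k$-variate circuit of variable degree at most $\Delta$, and $r$ is a positive integer of at most $L$ bits. It describes the polynomial $C/r$.

\subsection{From a Hard Polynomial to a Hitting Set}

The generator and the plan of its analysis are those of \cite{GKSS}. We give a proof because we need bounds on the constants, and we need them in the theory.

\begin{lemma}[In \Sone]\label{lem:gkss}
There is an absolute constant $c_2$ with the following property. If $s^k\le q$ and some small polynomial has no $q^{c_2}$-code, then $\C(s)$ has a hitting set that can be written with $q^{O(k)}$ bits.
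\end{lemma}

\begin{proof}
Let $P$ be the given polynomial multiplied by its denominator. For $0\le i<s$, let $G_i(z,y)$ be the coefficient of $t^i$ in $P(z+ty)$. Thus
\begin{equation}\label{eq:taylor}
G_i(z,y)=\sum_{|\beta|=i}\frac{y^\beta}{\beta!}\,(\partial^\beta P)(z).
\end{equation}
These are integer polynomials of degree at most $\Delta$. The set $G(\{0,\dots,s\Delta\}^{2k})$ has the required size. We assume that it is not a hitting set, and build a $q^{O(1)}$-code for $P$. This gives one for the original polynomial and determines $c_2$.

Lemma~\ref{lem:root} gives $n<s$, a circuit $\Gamma(x_0,\dots,x_n)$, and $\psi(z,y)\ne0$. The product of the translates $\psi(z,y+v)$, for $v\in\{0,\dots,n\}^k$, has at most $q$ factors and is non-zero. Choose a non-root $(z^\circ,y^\circ)$ of it with coordinates at most $qs\Delta$. Then $\psi(z^\circ,y)\ne0$ for every $y$ in the grid $Y=y^\circ+\{0,\dots,n\}^k$.

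Put $\tilde P(z)=P(z^\circ+z)$ and $f_{i,y}(z)=G_i(z^\circ+z,y)$. We grade by degree. Take as members the variables $z_1,\dots,z_k$ and the components of degrees $1,\dots,\Delta$ of the following polynomials:
\begin{itemize}\itemsep=0pt
\item the derivatives $\partial^\beta\tilde P$, for $|\beta|\le n$;
\item the $f_{i,y}$ for $i\le n$, and all gates of $\Gamma(f_{0,y},\dots,f_{n,y})$, for $y\in Y$.
\end{itemize}
Fix $j$ with $2\le j\le\Delta$. Call a form of degree $j$ \emph{reducible} if it is a linear combination of products of two members. We show in three steps that all members of degree $j$ are reducible.

First, for $|\beta|<n$, Euler's identity gives
\[
j\,[\partial^\beta\tilde P]_j=\sum_iz_i\,[\partial_i\partial^\beta\tilde P]_{j-1}.
\]
So these members are reducible. By \eqref{eq:taylor}, so is $[f_{i,y}]_j$ for $i<n$.

Second, apply Lemma~\ref{lem:chain} to the output gate, whose value is $0$. It shows that $\psi(z^\circ,y)[f_{n,y}]_j$ is reducible for each $y\in Y$, and hence so is $[f_{n,y}]_j$. By the same lemma, the component of degree $j$ of every gate is reducible.

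Third, by \eqref{eq:taylor}, $[f_{n,y}]_j$ is a polynomial in $y$ of individual degree at most $n$, with coefficients $[\partial^\beta\tilde P]_j/\beta!$ for $|\beta|=n$. Interpolation on $Y$ shows that these coefficients are reducible.

So the members form a quadratic system, and there are $q^{O(1)}$ of them. All denominators divide a bounded power of
\[
\xi=\Delta!\,(n!)^k\prod_{y\in Y}|\psi(z^\circ,y)| .
\]
By Lemmas~\ref{lem:basic} and~\ref{lem:chain}, the system has size $q^{O(1)}$.

Let $\Xi$ be a power of $\xi$, with $q^{O(1)}$ bits, that clears all denominators. For a member $f$ of degree one, $\Xi f$ is an integer linear form. For a member $f=\sum c\,f'f''$ of degree $j$, with factors of degrees $j'$ and $j''$,
\[
\Xi^{2j-1}f=\sum(\Xi c)\,(\Xi^{2j'-1}f')\,(\Xi^{2j''-1}f'').
\]
These identities define one integer circuit of size $q^{O(1)}$. In it, $\Xi^{2j-1}f$ has variable degree $j$ and syntactic degree at most $3j-1$. The non-constant components of $\tilde P$ are members. Adding suitable multiples of them and a constant, and substituting $z-z^\circ$ for $z$, gives a circuit for $\Xi^{2\Delta}P$. This is the required code.
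\end{proof}

\subsection{From a Test to a Hard Polynomial}

We now check equations on a grid by exhibiting quotients by its vanishing polynomials, a device familiar from probabilistically checkable proofs.

\begin{lemma}[In \Tone]\label{lem:hardpoly}
There is an absolute constant $k_0$ with the following property. If $k\ge2k_0$, $q$ is sufficiently large, and there is a $(k,D)$-test, then some small polynomial has no $q^{c_2}$-code.
\end{lemma}

\begin{proof}
Let $K$ be the test, and suppose that every small polynomial has a code; here ``code'' means $q^{c_2}$-code. Put $N=q^k=2^m$, and identify $\{0,1\}^m$ with the grid $\{0,\dots,q-1\}^k$. Let $Z(X)=\prod_{a=0}^{q-1}(X-a)$.

\smallskip\noindent\textit{Equations as polynomials.}
Suppose that the tables are the restrictions to the grid of polynomials. Let the mask $\mu$ flip bit $i$ of coordinate $j$. Let $B_i$ be the univariate polynomial of degree less than $q$ that equals bit $i$ of its argument on $\{0,\dots,q-1\}$, and let $e_j$ be the $j$-th unit vector. On the grid,
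\[
W(x\oplus\mu)=(1-B_i(x_j))\,W(x+2^ie_j)+B_i(x_j)\,W(x-2^ie_j).
\]
With this substitution, the left side of each of \eqref{e1}--\eqref{e4} becomes a polynomial $F$. The equation holds if there are polynomials $Q_1,\dots,Q_k$ with
\begin{equation}\label{eq:quot}
F-\sum_{j=1}^kQ_j\,Z(x_j)=0 .
\end{equation}

Conversely, suppose that $0/1$ tables satisfy the equation, and represent each by its interpolant of individual degree less than $q$. Then $F$ has degree at most $3(k+1)q\le\Delta$. The interpolants and $F$ can be written over a common denominator with integers of $O(kq\log q)$ bits. Divide $F$ successively by the monic polynomials $Z(x_1),\dots,Z(x_k)$. The remainder has individual degree less than $q$ and vanishes on the grid, so it is zero, and we obtain \eqref{eq:quot}. The division has at most $k\Delta$ rounds, each of which adds $O(q\log q)$ bits and does not raise the degree. Hence the interpolants and the $Q_j$ are small.

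\smallskip\noindent\textit{The checker.}
The circuit $V(\kappa,u,\pi)$ reads $\kappa$ as codes for the program tables. It reads $\pi$ as codes for the witness tables, together with $k$ codes for quotients and one string $p$ for each equation. It checks that all codes are well formed.

For each equation, $V$ builds an integer circuit $C$ for the left side of \eqref{eq:quot}, multiplied by a common denominator. This circuit lies in $\C(q^{O(1)})$ and has variable degree at most $3(\Delta+q)\le D$. If $k_0$ exceeds the exponent, then $C$ is a legal input for $K$, and $V$ checks that $K(C,p)=1$. Finally, $V$ checks the point conditions by evaluating the code of $W_0$.

We have $|K|\le D^{k-k_0}=O(N/q^{k_0})$. Also $q^{c_2+1}\le N/q^{k_0}$ if $k_0>c_2$, since $k\ge2k_0$. So we may take $g=O(mN/q^{k_0})$, with a factor that depends on $k$. Each equation costs one copy of $K$ and $q^{O(1)}$ further gates. Each of the $2g+2$ point conditions costs $q^{O(1)}$ gates. Thus
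\[
|V|\le N\,q^{O(1)-k_0},
\]
where the hidden constant depends on neither $k$ nor $k_0$. We fix $k_0$ so large that $|V|\le N/q$.

\smallskip\noindent\textit{The contradiction.}
Let $\Phi$ be given by Lemma~\ref{lem:diag}. For large $q$ its size is at most $N/4$. Let $\kappa$ collect codes for the interpolants of its program tables. If $V$ accepts, then each identity \eqref{eq:quot} holds at all integer points. So the coded tables solve $E(u)$, and Lemma~\ref{lem:tables} gives (S).

If $\Phi(u,w)=1$, take a $0/1$ solution of $E(u)$. Its interpolants and quotients are small, so they have codes. The resulting circuits $C$ are identically zero, so there are strings $p$ that $K$ accepts. Collecting all of these gives (C). This contradicts Lemma~\ref{lem:diag}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:equiv}]
Assume $\Test_k$ and fix $s$. Let $q$ be the least power of two that exceeds $s^k$ and the standard thresholds. By Lemmas~\ref{lem:hardpoly} and~\ref{lem:gkss}, $\C(s)$ has a hitting set that can be written with $s^c$ bits, where $c$ depends only on $k$.
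\end{proof}

\section{Complexity of Finding Hitting Sets}

\begin{corollary}\label{cor:alg}\
\begin{enumerate}\itemsep=0pt
\item A hitting set for $\C(s)$ can be found in time $s^{O(\log s)}$ with an \NP-oracle.
\item Fix $k\ge2k_0$. Given $s$ in unary and a $(k,D)$-test for the value $D$, polynomial in $s$, used above, a hitting set for $\C(s)$ can be found in \FPNP.
\item Suppose that, for some $k>2k_0$, a nondeterministic multitape machine recognises the identically zero $k$-variate circuits in $\C(D^{k_0})$ of variable degree at most $D$ in time $O(D^{k-k_0-1})$. Then hitting sets of polynomial size for $\C(s)$ can be found in \FPNP. In particular this holds if $\PIT\in\NP$.
\end{enumerate}
\end{corollary}

\begin{proof}
By Lemma~\ref{lem:basic}, it is enough to consider non-roots in $\{0,\dots,s\}^s$, so being a hitting set is a $\Pi^b_1$-property. Witnessing applied to Theorem~\ref{thm:qp} gives 1.

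For 2, we have proved in \Tone\ that for all $s$ and $K$ there is either a small hitting set or a circuit $C$ on which $K$ errs. For a $k$-variate circuit, $C\equiv0$ can be decided in polynomial time by expanding it. So this statement is $\Sigma^b_2$, and witnessing applies. When $K$ is a test, the witness must be a hitting set.

For 3, the machine can be converted in polynomial time into Boolean circuits, with its nondeterministic choices as inputs and with logarithmic overhead \cite{PF79}. For large $D$ these are $(k,D)$-tests, so 2 applies. If $\PIT\in\NP$, the hypothesis holds for all large $k$.
\end{proof}

Conversely, a hitting set of polynomial size yields a test in polynomial time. So finding hitting sets of polynomial size and finding non-trivial nondeterministic tests are equivalent under $\mathsf{P^{NP}}$-reductions.

Finally, we record the obstacle to extending the reversal of \cite{AT24} to the class of all circuits.

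\begin{corollary}
If the statement of Theorem~\ref{thm:qp} implies \dWPHP\ over \Sone, then the Range Avoidance Problem is in \FPNP. If some $\HS_c$ implies \dWPHP\ over \Sone, then the same conclusion follows from $\PIT\in\NP$.
\end{corollary}

\begin{proof}
In the first case \Tone\ proves \dWPHP, and witnessing applies.

In the second case, \Sone\ proves that for every instance of range avoidance there is either a solution or an $s\in\Log$ with no hitting set of $s^c$ bits. By Parikh's theorem, $s$ is polynomially bounded in the size of the instance. Hence \Sone\ proves that every instance has a solution, provided we are given hitting sets of $s^c$ bits for all these $s$. Witnessing turns this into an \FPNP\ algorithm that takes the hitting sets as input. By Corollary~\ref{cor:alg}, if $\PIT\in\NP$ then they can be supplied in \FPNP, whenever $c$ is at least the exponent obtained there. For smaller $c$ this argument gives no conclusion, and the second statement is to be read with $c$ at least that exponent.
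\end{proof}

\appendix
\section{Routing a Permutation}

For completeness we recall Bene\v{s}' construction \cite{Ben65}, in the form used in Lemma~\ref{lem:tables}.

\begin{lemma}[In \Sone]\label{lem:benes}
If $2^m\in\Log$, then every permutation $\rho$ of $\{0,1\}^m$ is a composition $\rho_1\circ\dots\circ\rho_{2m-1}$ of permutations with $\rho_j(x)\in\{x,x\oplus\mu_j\}$ for all $x$.
\end{lemma}

\begin{proof}
Suppose that $\rho$ preserves all bits above the bit $\mu$. Match $x$ with $x\oplus\mu$, and also match $x$ with $\rho^{-1}(\rho(x)\oplus\mu)$. These two perfect matchings form alternating cycles. Walk along each cycle to colour the points with $0$ and $1$ so that matched points have different colours.

Let $\alpha$ set bit $\mu$ of $x$ to the colour of $x$. Let $\beta$ set bit $\mu$ of $\rho(x)$ to the colour of $x$. Both maps exchange some of the pairs $\{x,x\oplus\mu\}$ and fix the others, so both are involutions. The permutation $\rho'=\beta\circ\rho\circ\alpha$ preserves bit $\mu$ and all bits above it, and $\rho=\beta\circ\rho'\circ\alpha$.

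Repeat this from the highest bit downwards. After $m-1$ rounds the remaining permutation changes only the lowest bit, and it serves as $\rho_m$.
\end{proof}

\end{document}
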